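\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{itemsep=3pt,topsep=5pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Unique stable phase locking on power-law networks]{Uniqueness of stable phase locking and global synchronization on power-law Kuramoto networks}
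\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 34D06; Secondary 34C15, 90C22, 05C80.}
\keywords{Kuramoto model, multistability, critical coupling, global synchronization, negative type, semidefinite relaxation.}

\begin{document}
\begin{abstract}
A Kuramoto network with couplings $|x_j-x_k|^{-\alpha}$, $0\le\alpha\le2$, on any finite subset of a Euclidean space has at most one stable phase-locked state, whatever the natural frequencies. The exponent two is sharp. The frequency vectors that admit locking form a convex set, and the critical coupling is the value of a semidefinite program. A stable state exists at every larger coupling. For identical frequencies, almost every trajectory synchronizes. The results hold whenever the matrix of reciprocal couplings has exactly one positive eigenvalue, which also covers hierarchical networks. The proof uses a multiplier identity and a comparison principle for Hermitian matrices. A quantitative version gives global synchronization of sparse random graphs with power-law connection probabilities on arbitrary bounded point sets.
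\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

The phase-locking problem for a network of oscillators asks when the oscillators can rotate at a common frequency, and how many stable ways they have of doing so. For uniform all-to-all coupling there is an exact threshold, and above it the stable state is unique. For general networks both questions are open; see the survey \cite{DB}. We answer them for networks whose coupling decays as a power $\alpha\le2$ of distance. The positions, the dimension, the number of oscillators, and the frequencies are arbitrary. For every $\alpha>2$, uniqueness fails.

A \emph{network} is a symmetric $n\times n$ matrix $W=(w_{jk})$, $n\ge2$, with nonnegative entries and zero diagonal. The Kuramoto model on $W$ is
\begin{equation}\label{eq:kuramoto}
 \dot\theta_j=\omega_j-F_j(\theta),\qquad
 F_j(\theta)=\sum_k w_{jk}\sin(\theta_j-\theta_k).
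\end{equation}
After passing to a rotating frame, we assume that $\omega$ lies in $V=\{v\in\R^n:\sum_jv_j=0\}$. Configurations that differ by a common rotation are identified. They form a torus $\mathbb M$ of dimension $n-1$, and $F$ maps $\mathbb M$ into $V$. A \emph{locked state} for $\omega$ is a solution of $F(\theta)=\omega$. The \emph{locking region} is $\cA=F(\mathbb M)$. Interiors are taken in $V$.

The derivative of $F$ is the real symmetric matrix $L(\theta)$ given by
\[
 b^TL(\theta)b=\sum_{j<k}w_{jk}\cos(\theta_j-\theta_k)(b_j-b_k)^2 .
\]
We call $\theta$ \emph{semistable} if $L(\theta)\succeq0$, and \emph{stable} if $L(\theta)$ is positive definite on $V$. A locked state that is not semistable has an exponentially growing linear mode, and we call it \emph{unstable}. The network is \emph{globally synchronizing} if $\theta=0$ is the only semistable locked state for $\omega=0$. Almost every trajectory with $\omega=0$ then converges to $0$; see Lemma~\ref{lem:dynamics}.

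We call $W$ \emph{Lorentzian} if $w_{jk}>0$ for all $j\ne k$ and the matrix
\begin{equation}\label{eq:R}
 R_{jk}=\frac1{w_{jk}}\quad(j\ne k),\qquad R_{jj}=0,
\end{equation}
has exactly one positive eigenvalue. The name refers to the signature of $R$, and not to a frequency distribution.

\begin{theorem}[Uniqueness of the stable locked state]\label{thm:main}
Let $W$ be a Lorentzian network.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every $\omega\in\cA$ has exactly one semistable locked state $\theta^*(\omega)$. All its other locked states are unstable.
\item The state $\theta^*(\omega)$ is stable if and only if $\omega$ is an interior point of $\cA$.
\item The locking region $\cA$ is convex.
\end{enumerate}
In particular, $W$ is globally synchronizing.
\end{theorem}

No bound on the phase differences, the ratios of the weights, or the spectral gap is assumed. For power laws the theorem gives a complete classification of the exponents.

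\begin{corollary}[The sharp exponent]\label{cor:power}
Let $\alpha\ge0$. Consider all networks
\begin{equation}\label{eq:power}
 w_{jk}=\frac{c_jc_k}{|x_j-x_k|^\alpha}\qquad(j\ne k),
\end{equation}
where $c_j>0$ and $x_1,\dots,x_n$ are distinct points of a Euclidean space. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\alpha\le2$;
\item each of these networks has at most one semistable locked state for every $\omega$;
\item each of these networks is globally synchronizing.
\end{enumerate}
\end{corollary}

The case $\alpha=1$ is Coulomb coupling. Section~\ref{sec:examples} gives further Lorentzian networks. On all of them the locking threshold is given by a convex program.

\begin{corollary}[The critical coupling]\label{cor:threshold}
Let $W$ be Lorentzian and let $0\ne\omega\in V$. Minimizing over $K\ge0$ and Hermitian matrices $Y$, set
\[
 K_c=\min\Bigl\{K:\ Y\succeq0,\ \ Y_{jj}=K,\ \ \sum_kw_{jk}\Im Y_{jk}=\omega_j\ \ (1\le j\le n)\Bigr\}.
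\]
For $K>0$, the network $KW$ has a locked state if and only if $K\ge K_c$, and a stable one if and only if $K>K_c$. Moreover, if $L(0)\beta=\omega$, then
\begin{equation}\label{eq:test}
 K_c\le\max_j\beta_j-\min_j\beta_j .
\end{equation}
\end{corollary}

For identical frequencies, the conclusion survives when the weights are replaced by a sparse random sample of edges.

\begin{theorem}[Sparse random networks]\label{thm:random}
For every $d>0$ there is $C_d$ with the following property. Let $0<\alpha\le2$, and let $x_1,\dots,x_n$ be points of a Euclidean space with $|x_j-x_k|^\alpha\le d$. Join the pairs $\{j,k\}$ independently by edges of weight one, with probabilities
\[
 \frac{\rho}{1+|x_j-x_k|^\alpha},\qquad \frac{C_d\log n}{n}\le\rho\le1 .
\]
The resulting graph is globally synchronizing with probability at least $1-1/n$.
\end{theorem}

The points may lie on a circle or surround any number of holes. They may also form distant clusters, so the normalized spectral gap can be arbitrarily small when $d$ is large.

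\subsection{Background and earlier results}

For the complete graph with equal weights, Aeyels and Rogge \cite{AR} and Mirollo and Strogatz \cite{MS} identified the stable locked state. Verwoerd and Mason computed the critical coupling for complete and complete bipartite graphs \cite{VM1,VM2}. Bronski, DeVille, and Park \cite{BDP} proved that the frequencies with a stable locked state form a convex set on the complete graph. These arguments use one or two mean fields. Theorem~\ref{thm:main} contains the uniform case as $\alpha=0$, and it applies to a set of weights with nonempty interior.

Networks with cycles can have many stable states. Wiley, Strogatz, and Girvan \cite{WSG} studied the twisted states of rings. Jafarpour, Huang, Smith, and Bullo \cite{JHSB} proved uniqueness within a prescribed winding class, under a bound on the phase differences across edges. D\"orfler, Chertkov, and Bullo \cite{DCB} proposed a linear test for locking. They proved it for several special families, and it does not hold on every network. Inequality \eqref{eq:test} proves the existence assertion of their test for all Lorentzian networks.

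For identical frequencies, global synchronization is known under density assumptions \cite{Taylor,LXB,KST} and for good expanders \cite{ABKSST}. Abdalla, Bandeira, and Invernizzi \cite{ABI} treated random geometric graphs on high-dimensional spheres. De Vita, Fern\'andez Bonder, and Groisman \cite{DFG} found stable twisted states in random geometric graphs on the circle with a small connection radius. Theorem~\ref{thm:random} shows that a power-law tail with $\alpha\le2$ removes this topological obstruction.

Power-law coupling has been studied numerically and asymptotically on regular chains and lattices \cite{RW,CC}. Those papers concern entrainment of random frequencies as the size tends to infinity. We know of no earlier uniqueness theorem, or exact threshold, for the networks \eqref{eq:power} with $\alpha>0$ and arbitrary positions.

The semidefinite relaxation used below is standard in power engineering, where $F(\theta)=\omega$ is the lossless power-flow equation \cite{LL,ZT}. Its exactness is usually derived from the structure of the underlying graph, such as the absence of cycles. Here it follows from the signature of $R$.

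We take one technique from OpenAI's proof of the planar hot spots conjecture \cite{OAI}; see also Li \cite[Section~8.1]{Li}. It consists of realizing a reciprocal kernel in a Hilbert space and summing a multiplier identity over the coordinates. Lemma~\ref{lem:multiplier} is a finite-dimensional form of that identity. Lemma~\ref{lem:comparison} is a variant of the classical positivity criterion for Stein equations \cite{Schneider}. The signature condition also characterizes complete Nevanlinna--Pick kernels \cite{AM}, and the state $\theta^*$ plays the role of the outer factor in \cite{AHMR}. We use no theorem from these five papers.

\subsection{The matrix comparison inequality}

Sign information on the terms $\cos(\theta_j-\theta_k)$ is not available for a general semistable state. We therefore compare two locked states through Hermitian matrices.

Write $\one$ for the vector of ones, $J=\one\one^*$, and $\circ$ for the entrywise product. Put
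\[
 \cE=\{Z\in\C^{n\times n}:Z\succeq0,\ Z_{jj}=1\ \text{for all }j\}.
\]
For $Z\in\cE$, define real vectors $a(Z)$ and $F(Z)$, and a Hermitian matrix $H(Z)$, by
\[
 (W\circ Z)\one=a(Z)+\ii F(Z),\qquad H(Z)=\diag a(Z)-W\circ Z .
\]
We identify $\theta\in\mathbb M$ with $zz^*\in\cE$, where $z_j=e^{\ii\theta_j}$. The two meanings of $F$ then agree, and
\begin{equation}\label{eq:basic}
 H(Z)\one=-\ii F(Z),\qquad \Re H(\theta)=L(\theta).
\end{equation}

\begin{theorem}[A dominant locked state]\label{thm:dominant}
Let $W$ be Lorentzian and let $\omega\in F(\cE)$. There is exactly one locked state $\theta^*=\theta^*(\omega)$ such that
\begin{equation}\label{eq:dominant}
 H(\theta^*)\succeq H(Z)\qquad\text{for all }Z\in\cE\text{ with }F(Z)=\omega .
\end{equation}
In particular, $\cA=F(\cE)$.
\end{theorem}

The diagonal entries in \eqref{eq:dominant} show that, among all locked states, $\theta^*$ maximizes the $n$ sums $\sum_kw_{jk}\cos(\theta_j-\theta_k)$ simultaneously.

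\subsection{Outline of the proof}

Section~\ref{sec:networks} represents a Lorentzian network by points on a sphere. Section~\ref{sec:multiplier} uses their coordinates as multipliers and proves the comparison principle. In Section~\ref{sec:dominant}, the multiplier identity forces a dual certificate for the relaxation to have a one-dimensional kernel. The same certificate gives \eqref{eq:dominant}. Section~\ref{sec:instability} tests any other locked state against its phase difference from $\theta^*$, and proves Theorem~\ref{thm:main} and its corollaries. Section~\ref{sec:random} repeats the comparison with error terms.

Theorem~\ref{thm:main} does not cover networks with missing edges, and we do not claim that its hypothesis is necessary. When $\omega\ne0$, we say nothing about trajectories that fail to lock. Theorem~\ref{thm:random} concerns identical frequencies only.

\section{Lorentzian networks and spherical coordinates}\label{sec:networks}

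\begin{proposition}\label{prop:sphere}
If $W$ is Lorentzian, there are numbers $m_j>0$ and unit vectors $\xi_j\in\R^n$ such that
\begin{equation}\label{eq:sphere}
 w_{jk}\bigl(1-\langle\xi_j,\xi_k\rangle\bigr)=m_jm_k\qquad(j\ne k).
\end{equation}
\end{proposition}

\begin{proof}
By the Perron--Frobenius theorem, the largest eigenvalue of $R$ has an eigenvector with positive entries. The other eigenvalues are nonpositive. Thus $R=pp^T-G$, where $p_j>0$ and $G\succeq0$. Since $R_{jj}=0$, we have $G_{jj}=p_j^2$. Hence $G_{jk}=p_jp_k\langle\xi_j,\xi_k\rangle$ for unit vectors $\xi_j$. Take $m_j=1/p_j$.
\end{proof}

A real symmetric matrix $D$ with zero diagonal has \emph{negative type} if $v^TDv\le0$ for all $v\in V$. Such matrices form a convex cone, which contains every matrix of squared Euclidean distances.

\begin{proposition}\label{prop:negative}
Suppose that $D$ has negative type, $D_{jk}>0$ for $j\ne k$, and $c_j>0$. Then $w_{jk}=c_jc_k/D_{jk}$ defines a Lorentzian network.
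\end{proposition}

\begin{proof}
The matrix $R$ is congruent to $D$, so it is nonpositive on a hyperplane and has at most one positive eigenvalue. It has at least one, since it is nonzero and has trace zero.
\end{proof}

\subsection{Examples}\label{sec:examples}

Each example may be multiplied by arbitrary positive factors $c_jc_k$.

\begin{itemize}[leftmargin=14pt]
\item \emph{Power laws.} We use Schoenberg's theorem \cite{Schoenberg} in the following form. If $0<\alpha\le2$ and $x_1,\dots,x_n$ lie in a Euclidean space, then
\begin{equation}\label{eq:schoenberg}
 |x_j-x_k|^\alpha=|p_j-p_k|^2
\end{equation}
for some $p_1,\dots,p_n\in\R^n$. The matrix $J-I$ also has negative type. Thus \eqref{eq:power} is Lorentzian for $0\le\alpha\le2$, and so is $w_{jk}=(1+|x_j-x_k|^\alpha)^{-1}$.

\item \emph{Hierarchical networks.} Suppose that the weights are positive and that $w_{jk}\ge\min\{w_{jl},w_{lk}\}$ for distinct $j,k,l$. For each $t\ge0$, the relation $R_{jk}\le t$ is an equivalence relation. The indicator of $R_{jk}>t$ is a matrix of squared distances, as one sees by assigning orthogonal vectors to the classes. Integration in $t$ shows that $R$ has negative type.

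\item \emph{Exponential decay on a line.} For real $t_j$,
\[
 e^{-|t_j-t_k|}=e^{-t_j}e^{-t_k}\min\{e^{2t_j},e^{2t_k}\}.
\]
The last factor defines a hierarchical network.

\item \emph{Perturbations.} If $W$ is Lorentzian and $R$ is invertible, then all nearby networks are Lorentzian. This applies to $W=J-I$.
\end{itemize}

\section{The multiplier identity and a comparison principle}\label{sec:multiplier}

For a Hermitian matrix $S$, write $S[y]=y^*Sy$. Given vectors $\xi_1,\dots,\xi_n\in\R^N$, let $X_\ell$ be the diagonal matrix formed by their $\ell$th coordinates. Define
\[
 \cD S=S-\sum_{\ell=1}^NX_\ell SX_\ell,
 \qquad\text{so that}\qquad
 (\cD S)_{jk}=\bigl(1-\langle\xi_j,\xi_k\rangle\bigr)S_{jk}.
\]
We shall repeatedly use the implication
\begin{equation}\label{eq:lower}
 S\succeq0\quad\Longrightarrow\quad S[y]\ge\cD S[y]\quad(y\in\C^n).
\end{equation}
Until the end of Section~\ref{sec:instability}, except in Section~\ref{sec:sharp}, $W$ is Lorentzian. We take $m_j$ and $\xi_j$ from Proposition~\ref{prop:sphere} and put $M=\diag(m_j)$.

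\subsection{The identity}

\begin{lemma}[Multiplier identity]\label{lem:multiplier}
Let $S$ and $C$ be Hermitian, with $S_{jk}=-w_{jk}C_{jk}$ for $j\ne k$. Then
\begin{equation}\label{eq:multiplier}
 \cD S[y]=\sum_jm_j^2C_{jj}|y_j|^2-C[My]\qquad(y\in\C^n).
\end{equation}
\end{lemma}

\begin{proof}
The diagonal of $\cD S$ vanishes because $|\xi_j|=1$. By \eqref{eq:sphere}, the other entries are $-m_jm_kC_{jk}$.
\end{proof}

The diagonal of $S$ does not appear in \eqref{eq:multiplier}. This is what allows arbitrary frequencies and arbitrary Lagrange multipliers below.

\begin{lemma}\label{lem:kernel}
If $\theta$ is semistable, then $\dim\ker L(\theta)\le2$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:multiplier} to $S=L(\theta)$ and $C=\Re(zz^*)$. For a real vector $b\in\ker L(\theta)$, \eqref{eq:lower} gives
\[
 0\ge\sum_jm_j^2b_j^2-\Bigl|\sum_jm_jz_jb_j\Bigr|^2 .
\]
The real linear map $b\mapsto\sum_jm_jz_jb_j\in\C$ is therefore injective on the kernel.
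\end{proof}

\subsection{Comparison of Hermitian matrices}

The next lemma holds for arbitrary vectors $\xi_j$, which need not have unit length.

\begin{lemma}[Comparison principle]\label{lem:comparison}
Let $\cY\subset\C^n$ be a complex hyperplane through $0$. Suppose that there is a matrix $T$ with
\begin{equation}\label{eq:barrier}
 T\succeq0,\qquad T\one=0,\qquad \cD T[y]>0\quad(0\ne y\in\cY).
\end{equation}
If $\Pi$ is Hermitian, $\Pi\one=0$, and $\cD\Pi[y]\ge0$ for all $y\in\cY$, then $\Pi\succeq0$.
\end{lemma}

\begin{proof}
By \eqref{eq:lower}, $T$ is positive definite on $\cY$. Hence $\one\notin\cY$ and $\C^n=\cY\oplus\C\one$. Let $t$ be the maximum of $-\Pi[y]/T[y]$ over $0\ne y\in\cY$, attained at $y_0$. The matrix $\Pi+tT$ is nonnegative on $\cY$ and annihilates $\one$, so it is positive semidefinite. If $t>0$, then \eqref{eq:lower} gives
\[
 0=(\Pi+tT)[y_0]\ge\cD\Pi[y_0]+t\,\cD T[y_0]>0 .
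\]
Thus $t\le0$, and $\Pi\succeq-tT\succeq0$.
\end{proof}

\section{The dominant locked state}\label{sec:dominant}

Put $\cK=F(\cE)$. This is a compact convex subset of $V$ containing $\cA$. Since $L(0)$ is invertible on $V$, the inverse function theorem shows that $0$ is interior to $\cA$. Consequently, the interior of $\cK$ is $\{t\omega:\omega\in\cK,\ 0\le t<1\}$. For $\omega\in\cK$, consider the problem
\begin{equation}\label{eq:sdp}
 \text{maximize}\quad E(Z)=\tr H(Z)=\sum_{j,k}w_{jk}\Re Z_{jk}
 \quad\text{over }Z\in\cE\text{ with }F(Z)=\omega .
\end{equation}
For a vector $z$ with unimodular entries, set
\[
 \sigma_z(y)=\sum_jm_j\bar z_jy_j,\qquad \cY_z=\ker\sigma_z .
\]

\subsection{The dual certificate}

\begin{proposition}\label{prop:certificate}
Let $\omega$ be interior to $\cK$. Every maximizer of \eqref{eq:sdp} has the form $zz^*$, and there is a matrix $T$ satisfying \eqref{eq:barrier} with $\cY=\cY_z$.
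\end{proposition}

\begin{proof}
Write $\omega=tF(Z')$ with $Z'\in\cE$ and $0\le t<1$. Since $F(I)=0$, the matrix $tZ'+(1-t)I$ is feasible and positive definite. A bounded semidefinite program with a positive definite feasible point has an optimal dual solution and no duality gap \cite[Theorem~2.4.1]{BN}. Thus, for a maximizer $Z^\star$, there are $\beta,\mu\in\R^n$ such that
\[
 \sum_j\mu_jZ_{jj}-E(Z)-\sum_j\beta_jF_j(Z)\ge0\qquad(Z\succeq0),
\]
with equality at $Z^\star$. Here $E$ and $F$ are extended linearly to Hermitian matrices. The left side equals $\sum_{j,k}S_{jk}Z_{jk}$, where
\[
 S=\diag\mu-W\circ\Gamma,\qquad \Gamma_{jk}=1-\frac{\ii}{2}(\beta_j-\beta_k).
\]
Taking $Z_{jk}=\bar v_jv_k$ shows that $S\succeq0$. Moreover, $Z^\star$ is a sum of matrices of this form, and equality forces each of the vectors $v$ to lie in $\ker S$.

Suppose that $v\ne0$ and $\sum_jm_jv_j=0$. Each of the three terms of $\Gamma[Mv]$ contains this sum or its conjugate as a factor, so $\Gamma[Mv]=0$. By \eqref{eq:lower} and \eqref{eq:multiplier},
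\begin{equation}\label{eq:strict}
 S[v]\ge\cD S[v]=\sum_jm_j^2|v_j|^2>0 .
\end{equation}
The kernel of $S$ therefore meets a hyperplane only at $0$, and has dimension at most one. It follows that $Z^\star=zz^*$, with $|z_j|=1$ and $S\bar z=0$.

Set $T_{jk}=z_jS_{jk}\bar z_k$. Then $T\succeq0$ and $T\one=0$. For $v_j=\bar z_jy_j$ we have $\cD T[y]=\cD S[v]$ and $\sigma_z(y)=\sum_jm_jv_j$. Hence \eqref{eq:strict} gives the last condition in \eqref{eq:barrier}.
\end{proof}

\subsection{Domination}

\begin{proof}[Proof of Theorem~\ref{thm:dominant}]
First let $\omega$ be interior to $\cK$, and let $\theta^*$ correspond to a maximizer $zz^*$ of \eqref{eq:sdp}. For $Z\in\cE$ with $F(Z)=\omega$, put $\Pi=H(\theta^*)-H(Z)$. By \eqref{eq:basic}, $\Pi\one=0$. Lemma~\ref{lem:multiplier} applies with $C=zz^*-Z$, whose diagonal is zero. It gives
\[
 \cD\Pi[y]=Z[My]-|\sigma_z(y)|^2\ge0\qquad(y\in\cY_z).
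\]
Proposition~\ref{prop:certificate} and Lemma~\ref{lem:comparison} now show that $\Pi\succeq0$.

For general $\omega\in\cK$, choose $t_\nu\uparrow1$ such that $\theta^*(t_\nu\omega)$ converges to some $\theta^*\in\mathbb M$. Then $F(\theta^*)=\omega$. If $Z\in\cE$ and $F(Z)=\omega$, the first part gives
\[
 H\bigl(\theta^*(t_\nu\omega)\bigr)\succeq H\bigl(t_\nu Z+(1-t_\nu)I\bigr).
\]
Letting $\nu\to\infty$ proves \eqref{eq:dominant}.

Two states satisfying \eqref{eq:dominant} have the same matrix $H$. Since all off-diagonal weights are positive, $H(Z)$ determines $Z$. This proves uniqueness.
\end{proof}

\subsection{Stability}

\begin{proposition}\label{prop:stable}
The state $\theta^*(\omega)$ is semistable for every $\omega\in\cA$. It is stable exactly when $\omega$ is interior to $\cA$.
\end{proposition}

\begin{proof}
Let $\omega$ be interior, and write $z_j=e^{\ii\theta_j^*}$. We first show that $L(\theta^*)$ is nonsingular on $V$. Suppose that $L(\theta^*)b=0$ with $b$ real, and put
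\[
 C_{jk}=\ii(b_j-b_k)z_j\bar z_k,\qquad S=\diag\bigl((W\circ C)\one\bigr)-W\circ C .
\]
The matrix $C$ is Hermitian, and $\Im((W\circ C)\one)=L(\theta^*)b=0$. Thus $S$ is Hermitian and $S\one=0$. The diagonal of $C$ is zero, and
\[
 C[My]=\ii\,\overline{\sigma_z(b\circ y)}\,\sigma_z(y)-\ii\,\overline{\sigma_z(y)}\,\sigma_z(b\circ y)=0
 \qquad(y\in\cY_z).
\]
By Lemma~\ref{lem:multiplier}, $\cD S$ vanishes as a quadratic form on $\cY_z$. Lemma~\ref{lem:comparison}, applied to $S$ and to $-S$, gives $S=0$. Hence $b$ is constant.

Next we show that $t\mapsto\theta^*(t\omega)$ is continuous on $[0,1]$. The value of \eqref{eq:sdp} at $t\omega$ is concave in $t$ on an open interval containing $[0,1]$, so it is continuous there. Suppose that $t_\nu\to t$ and $\theta^*(t_\nu\omega)\to\theta$. Then $\theta$ is a locked state for $t\omega$, and $E(\theta)=E(\theta^*(t\omega))$. The matrix $H(\theta^*(t\omega))-H(\theta)$ is positive semidefinite with trace zero. Therefore $\theta=\theta^*(t\omega)$, which proves continuity.

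We have $\theta^*(0)=0$, since $J$ is the only maximizer of $E$ on $\cE$. The matrix $L(\theta^*(t\omega))$ is thus positive definite on $V$ at $t=0$, and is nonsingular on $V$ for $0\le t\le1$. It remains positive definite at $t=1$.

If $\omega\in\partial\cA$, the construction exhibits $\theta^*(\omega)$ as a limit of stable states. It is therefore semistable. It is not stable, because otherwise the inverse function theorem would make $\omega$ an interior point.
\end{proof}

\section{Instability of the other locked states}\label{sec:instability}

\subsection{The phase difference as a test vector}

\begin{lemma}\label{lem:exchange}
For any network and any $\theta,\theta'\in\R^n$, the vector $\phi_j=e^{\ii(\theta'_j-\theta_j)}$ satisfies
\begin{equation}\label{eq:exchange}
 L(\theta)[\phi]=-\tfrac12\bigl(H(\theta')-H(\theta)\bigr)[\phi].
\end{equation}
\end{lemma}

\begin{proof}
Write $z_j=e^{\ii\theta_j}$ and $\zeta_j=e^{\ii\theta'_j}$. If $y$ has unimodular entries, then $H(\theta)[y]=E(\theta)-W[\bar z\circ y]$. Also $E(\theta)=W[\bar z]$ and $E(\theta')=W[\bar\zeta]$. Since $\zeta=\phi\circ z$,
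\[
 H(\theta)[\bar\phi]=E(\theta)-E(\theta')=-H(\theta')[\phi].
\]
By \eqref{eq:basic}, $2L(\theta)[\phi]=H(\theta)[\phi]+H(\theta)[\bar\phi]$. The identity follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:dominant} gives (iii), and Proposition~\ref{prop:stable} gives (ii) and the existence in (i). It remains to show that a semistable locked state $\theta$ for $\omega$ equals $\theta^*=\theta^*(\omega)$. Put
\[
 z_j=e^{\ii\theta_j},\qquad \zeta_j=e^{\ii\theta^*_j},\qquad \phi_j=\zeta_j\bar z_j,\qquad
 \Pi=H(\theta^*)-H(\theta)\succeq0 .
\]
Lemma~\ref{lem:exchange} gives
\[
 L(\theta)[\Re\phi]+L(\theta)[\Im\phi]=-\tfrac12\Pi[\phi]\le0 .
\]
Since $L(\theta)\succeq0$, the vectors $\one$, $\Re\phi$, and $\Im\phi$ lie in its kernel. They are linearly dependent by Lemma~\ref{lem:kernel}. The points $\phi_j$ therefore lie on a line as well as on the unit circle, and $\phi$ takes at most two values.

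Suppose that it takes two. After rotating $\zeta$, we have $\phi=\one+(\lambda-1)\one_U$, where $|\lambda|=1$, $\lambda\ne1$, and $U$ is a nonempty proper set of indices. Then $L(\theta)\one_U=0$. Let $g_j$ be the sum of $w_{jk}z_j\bar z_k$ over those $k$ for which exactly one of $j,k$ belongs to $U$. Since $(L(\theta)\one_U)_j=\pm\Re g_j$, each $g_j$ is purely imaginary. Because $F(\theta^*)=F(\theta)$,
\[
 \Pi_{jj}=\bigl((W\circ(\zeta\zeta^*-zz^*))\one\bigr)_j=
 \begin{cases}(\lambda-1)g_j,&j\in U,\\(\bar\lambda-1)g_j,&j\notin U.\end{cases}
\]
The left side is real and $\Re\lambda\ne1$, so $g_j=0$ for every $j$. Thus $\Pi$ is positive semidefinite with zero diagonal. Hence $\Pi=0$ and $\zeta\zeta^*=zz^*$, contrary to the assumption that $\phi$ takes two values. We conclude that $\phi$ is constant, and $\theta=\theta^*$ in $\mathbb M$.

Finally, $\theta^*(0)=0$, so $W$ is globally synchronizing.
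\end{proof}

\subsection{The threshold and the dynamics}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
The network $KW$ has a locked state exactly when $\omega/K\in\cA=F(\cE)$. The set $\cA$ is compact and convex, and contains $0$ in its interior. Substituting $Y=KZ$ shows that $\omega/K\in\cA$ exactly for $K\ge K_c$, and that $\omega/K$ is interior exactly for $K>K_c$. Now apply Theorem~\ref{thm:main}.

To prove \eqref{eq:test}, add a constant to $\beta$ and rescale, so that $\min\beta=0$ and $\max\beta=1$. For any set $U$ of indices,
\[
 F\bigl(\tfrac\pi2\one_U\bigr)=L(0)\one_U .
\]
Hence $\omega=\int_0^1L(0)\one_{\{\beta>t\}}\,dt$ is a convex combination of points of $\cA$. Thus $\omega\in\cA$ and $K_c\le1$.
\end{proof}

The following standard lemma converts these statements into statements about trajectories.

\begin{lemma}\label{lem:dynamics}
For any network and any $\omega\in V$, the initial points whose trajectories converge to unstable locked states form a null set in $\mathbb M$. For $\omega=0$, every trajectory converges to a locked state.
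\end{lemma}

\begin{proof}
Apply the center-stable manifold theorem \cite[Theorem~III.7]{Shub} to the time-one map. Each unstable locked state has an open neighborhood such that the points whose forward orbits stay in it lie in a $C^1$ disk of positive codimension. Countably many of these neighborhoods cover all unstable locked states. The set in question is therefore contained in countably many preimages of null sets under diffeomorphisms.

For $\omega=0$, \eqref{eq:kuramoto} is the gradient flow of the real-analytic function $-E/2$ on a compact manifold. Every trajectory of such a flow converges \cite{Loj}.
\end{proof}

Thus, on a Lorentzian network, almost every trajectory that converges has the limit $\theta^*(\omega)$.

\subsection{Exponents greater than two}\label{sec:sharp}

\begin{proposition}\label{prop:sharp}
Let $\alpha>2$, $x_j=e^{2\pi\ii j/n}$, and $w_{jk}=|x_j-x_k|^{-\alpha}$. For all large $n$, the configuration $\theta_j=2\pi j/n$ is a stable locked state for $\omega=0$.
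\end{proposition}

\begin{proof}
Symmetry gives $F(\theta)=0$. Put
\[
 t_j=\frac{2\pi j}{n},\qquad v_j=(1-\cos t_j)^{1-\alpha/2},\qquad
 f_r(t)=\frac{1-\cos rt}{1-\cos t}=\Bigl|\sum_{l=0}^{r-1}e^{\ii lt}\Bigr|^2 .
\]
The matrix $2^{\alpha/2}L(\theta)$ is circulant. Its eigenvalues on $V$ are
\[
 \lambda_r=\sum_{j=1}^{n-1}v_j\cos t_j\,f_r(t_j),\qquad 1\le r\le n-1 .
\]
Orthogonality of characters gives $\sum_{j=1}^{n-1}f_r(t_j)=r(n-r)$ and $\sum_{j=1}^{n-1}(1-\cos rt_j)=n$. Since $\cos t\,f_r(t)=f_r(t)-(1-\cos rt)$, we obtain
\[
 \lambda_r=r(n-r)-n+\sum_{j=1}^{n-1}(v_j-1)\cos t_j\,f_r(t_j).
\]
Every term in the last sum is nonnegative, because $\alpha>2$. For $2\le r\le n-2$ this yields $\lambda_r\ge n-4$. For $r=1$ and $r=n-1$ we have $f_r(t_j)=1$, and so
\[
 \lambda_r\ge-1+(v_1-1)\cos(2\pi/n).
\]
The right side tends to infinity with $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
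Section~\ref{sec:examples} and Theorem~\ref{thm:main} show that (a) implies (b). Since $0$ is a semistable locked state for $\omega=0$, (b) implies (c). Proposition~\ref{prop:sharp} shows that (c) implies (a).
\end{proof}

\section{Sparse random networks}\label{sec:random}

Fix $d>0$ and points $p_1,\dots,p_n\in\R^n$ with $p_1=0$ and $|p_j-p_k|^2\le d$. Define, including the diagonal,
\[
 P_{jk}=\frac1{n(1+|p_j-p_k|^2)},\qquad\text{so that}\qquad
 \frac{c_0}{n}\le P_{jk}\le\frac1n,\quad c_0=\frac1{1+d}.
\]
In this section, $c$ and $C$ denote positive constants depending only on $d$, and $\|\cdot\|$ is the operator norm. Superscripts indicate the weights used to form $F$, $H$, and $L$. Diagonal weights have no effect on these three objects.

\begin{proposition}\label{prop:robust}
There is $\varepsilon\in(0,1)$, depending only on $d$, such that every network $A$ with
\begin{equation}\label{eq:close}
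 \|A-P\|\le\varepsilon,\qquad \max_j\bigl|((A-P)\one)_j\bigr|\le\varepsilon
\end{equation}
is globally synchronizing.
\end{proposition}

Let $\varepsilon\le c_0/4$, and suppose that \eqref{eq:close} holds. Let $\theta$ be a semistable locked state of $A$ for $\omega=0$, and put $z_j=e^{\ii\theta_j}$. We first show that most phases are close together, and then that all of them agree.

\subsection{An approximate comparison}

\begin{lemma}\label{lem:near}
The number $\tau=n^{-2}\sum_{j,k}(1-\cos(\theta_j-\theta_k))$ satisfies $\tau^3\le C\varepsilon$.
\end{lemma}

\begin{proof}
We now use points inside the unit ball of $\R^{n+1}$. Set
\[
 m_j=\frac{\sqrt2}{3/2+|p_j|^2},\qquad
 \xi_j=m_j\Bigl(\frac{1/2-|p_j|^2}{\sqrt2},\ \sqrt2\,p_j\Bigr).
\]
Then $c\le m_j\le1$, and expansion gives $1-\langle\xi_j,\xi_k\rangle=m_jm_k(1+|p_j-p_k|^2)$ for all $j,k$. Form $\cD$ and $M$ from these data. For a real vector $s$ and a Hermitian matrix $G$,
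\begin{equation}\label{eq:inside}
 \cD(\diag s-P\circ G)[y]=\sum_jm_j^2s_j|y_j|^2-\frac1nG[My].
\end{equation}
Put $\sigma(y)=\sum_jm_jy_j$ and $\cY=\ker\sigma$. Define
\[
 \Lambda=H^P(0)=\diag(P\one)-P,\qquad
 \Pi=\Lambda-H^P(\theta)=\diag q-P\circ(J-zz^*),
\]
where $q_j=\sum_kP_{jk}(1-\cos(\theta_j-\theta_k))\ge0$. By \eqref{eq:inside},
\[
 \cD\Lambda[y]\ge c|y|^2,\qquad \cD\Pi[y]\ge\sum_jm_j^2q_j|y_j|^2\qquad(y\in\cY).
\]
In particular, $T=\Lambda$ satisfies \eqref{eq:barrier}.

The vector $v=\Pi\one=\ii F^P(\theta)$ has sum zero. Since $F^A(\theta)=0$, we have $|v|\le|(P-A)\bar z|\le\varepsilon\sqrt n$. The Hermitian matrix $B=(v\one^*+\one v^*)/n$ therefore satisfies $B\one=v$ and $\|B\|\le2\varepsilon$. As $|\xi_j|\le1$, it follows that $|\cD B[y]|\le4\varepsilon|y|^2$. For a sufficiently large constant $C_1=C_1(d)$, the matrix $\Pi'=\Pi-B+C_1\varepsilon\Lambda$ has the properties
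\begin{equation}\label{eq:corrected}
 \Pi'\one=0,\qquad \|\Pi'-\Pi\|\le C\varepsilon,\qquad
 \cD\Pi'[y]\ge\sum_jm_j^2q_j|y_j|^2\quad(y\in\cY).
\end{equation}
Lemma~\ref{lem:comparison} gives $\Pi'\succeq0$.

Take $\phi=\bar z$. For either weight matrix $W=A$ or $W=P$,
\[
 L^W(\theta)[\phi]=W[z]-\tfrac12W[\one]-\tfrac12W[z\circ z].
\]
Thus $L^P(\theta)[\phi]\ge L^A(\theta)[\phi]-2\varepsilon n\ge-2\varepsilon n$. Lemma~\ref{lem:exchange}, with $\theta'=0$, gives $\Pi[\phi]\le4\varepsilon n$. Hence $\Pi'[\phi]\le C\varepsilon n$.

Let $\kappa=\sigma(\phi)/\sigma(\one)$, so that $|\kappa|\le1$ and $y=\phi-\kappa\one\in\cY$. Each entry of $y$ has modulus at least $1-|\kappa|$. By \eqref{eq:lower} and \eqref{eq:corrected},
\[
 C\varepsilon n\ge\Pi'[\phi]=\Pi'[y]\ge(1-|\kappa|)^2\sum_jm_j^2q_j\ge c(1-|\kappa|)^2n\tau .
\]
Finally,
\[
 2(1-|\kappa|)\ge1-|\kappa|^2=\sigma(\one)^{-2}\sum_{j,k}m_jm_k\bigl(1-\cos(\theta_j-\theta_k)\bigr)\ge c\tau .
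\]
The last two displays prove the lemma.
\end{proof}

\subsection{Exact synchronization}

This step uses only a spectral gap and \eqref{eq:close}. It serves the same purpose as the amplification arguments in \cite{ABKSST}.

\begin{proof}[Proof of Proposition~\ref{prop:robust}]
Rotate $z$ so that its mean is a real number $r\ge0$, and put $e_j=|z_j-1|$. Since $\tau=1-r^2$, we have $|e|^2=2n(1-r)\le2n\tau$. The degrees $D_j=(A\one)_j$ lie in $[c_0/2,2]$. Because $\theta$ is locked and semistable,
\[
 (Az)_j=a_jz_j,\qquad a_j=L^A(\theta)_{jj}\ge0 .
\]
The triangle inequality gives $D_je_j\le|D_j-a_j|+|a_jz_j-D_j|\le2|a_jz_j-D_j|$. Therefore
\[
 |(A(z-\one))_j|\ge\frac{c_0}{4}e_j,\qquad\text{whereas}\qquad
 |(P(z-\one))_j|\le\sqrt{2\tau}.
\]
Fix $\eta>0$. By Lemma~\ref{lem:near}, $\sqrt{2\tau}\le c_0\eta/8$ when $\varepsilon$ is small in terms of $d$ and $\eta$. At every index with $e_j\ge\eta$, the vector $(A-P)(z-\one)$ then has an entry of modulus at least $c_0\eta/8$. There are at most $C\varepsilon^2\eta^{-2}|e|^2$ such indices. Since $e_j\le2$,
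\begin{equation}\label{eq:fourth}
 \sum_je_j^4\le(\eta^2+C\varepsilon^2\eta^{-2})|e|^2 .
\end{equation}

The vector $s=\Im z$ has sum zero, so $\Lambda[s]\ge c_0|s|^2$. Also $\|\diag D-A-\Lambda\|\le2\varepsilon\le c_0/2$. Using $(As)_j=a_js_j$ and $D_j-a_j=\frac12\sum_kA_{jk}|z_j-z_k|^2$, we find
\[
 \frac{c_0}{2}|s|^2\le\sum_j(D_j-a_j)s_j^2
 \le\sum_{j,k}A_{jk}(e_j^2+e_k^2)e_j^2\le2\sum_jD_je_j^4\le4\sum_je_j^4 .
\]
Now $e_j^2=s_j^2+e_j^4/4$. Together with \eqref{eq:fourth}, this gives
\[
 |e|^2\le C(\eta^2+\varepsilon^2\eta^{-2})|e|^2 .
\]
Choose $\eta$, and then $\varepsilon$, so that the factor on the right is less than one. Then $e=0$, and $\theta=0$ in $\mathbb M$.
\end{proof}

\subsection{Concentration}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Choose the points $p_j$ by \eqref{eq:schoenberg}, and translate them so that $p_1=0$. Let $\varepsilon$ be given by Proposition~\ref{prop:robust}. Let $A$ be the adjacency matrix divided by $\rho n$. Then $\mathbb EA=P-I/n$.

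We use Bernstein's inequality \cite[Theorem~1.4]{Tropp}. If $Y_\nu$ are independent centered symmetric $N\times N$ matrices with $\|Y_\nu\|\le1$ and $\|\sum_\nu\mathbb EY_\nu^2\|\le\varsigma$, then
\[
 \mathbb P\Bigl(\Bigl\|\sum_\nu Y_\nu\Bigr\|\ge t\Bigr)\le2N\exp\Bigl(-\frac{t^2}{2\varsigma+2t/3}\Bigr).
\]
Apply it with $\varsigma=\rho n$ and $t=\varepsilon\rho n/2$, first to the centered adjacency matrix and then, with $N=1$, to each centered degree. Outside an event of probability at most $4n\exp(-\varepsilon^2\rho n/10)$, we have
\[
 \|A-\mathbb EA\|\le\frac\varepsilon2,\qquad \max_j\bigl|((A-\mathbb EA)\one)_j\bigr|\le\frac\varepsilon2 .
\]
Take $C_d=40/\varepsilon^2$. The exceptional probability is then at most $4n^{-3}\le1/n$. Moreover, $n\ge C_d\log2$, so $1/n\le\varepsilon/2$. Thus \eqref{eq:close} holds with probability at least $1-1/n$, and Proposition~\ref{prop:robust} applies. Multiplying all weights by $\rho n$ does not affect global synchronization.
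\end{proof}

\end{document}
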